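# Sharp normal approximation of conditional posteriors in generalized cut inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cut posterior draws the parameter $\varphi$ of a trusted module first, and then draws the parameter $\eta$ of a second module given $\varphi$. Frazier and Nott (2022) showed that the conditional generalized posterior of $\eta$ is asymptotically normal when $\varphi$ and the dimension are fixed. We find the order of the error. Suppose that $\eta$ has dimension $d$, that the second module has $n$ observations, and that the score of its loss is $\alpha$-Hölder in mean square. First, we prove a finite-sample total variation bound of order $(d^{1+\alpha}/n^\alpha)^{1/2}$, with no logarithmic factor, which allows non-smooth losses and a data-dependent $\varphi$. Second, for log-concave posteriors we give a necessary and sufficient condition for normality that holds in every dimension and needs no regularity assumption. Third, we show that no normal approximation improves on our rate, for any $\alpha\in(0,1]$ and any $d\le cn$. For quantile regression the rate is $(d^3/n)^{1/4}$, so the critical dimension is $n^{1/3}$.

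## 1 Introduction

Large Bayesian models are often assembled from modules, one for each source of data. When one module is suspect, cutting feedback prevents it from affecting the parameters of the others (Plummer, 2015). Its likelihood can also be replaced by a loss function (Bissiri et al., 2016). Frazier and Nott (2022) combine these two remedies. Their main theorem says that the posterior for the second module's parameter $\eta$, given the first module's parameter $\varphi$, is asymptotically normal with a mean and variance that depend on $\varphi$. This suggests replacing a costly inner Markov chain by a single normal draw.

That theorem holds for each fixed $\varphi$ and in fixed dimension, and it has no rate. In use, however, $\varphi$ is random, and one needs to know how large a second module the approximation can handle.

Several other results bear on this question. Pompe et al. (2021, revised version) approximate the joint cut posterior with error $C(d_\varphi,d_\eta)n^{-1/2}$ under conditions on third derivatives. In their worked example the bound vanishes when $d^{11/2}\log n\ll n$. For a single smooth module, Panov and Spokoiny (2015) give the sufficient condition $d^3\ll n$. Katsevich (2025) improves this to $d^2\ll n$ for generalized linear and multinomial models, again using third derivatives, and Katsevich (2023) gives lower bounds for the Laplace approximation. Belloni and Chernozhukov (2009) and Tang and Yang (2022) allow non-smooth criteria in growing dimension. They obtain sufficient conditions from uniform bounds on a remainder, and we know of no matching lower bounds in that setting. Brunel (2026) removes smoothness of the loss for log-concave posteriors, in fixed dimension and without a rate.

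This paper makes three contributions. Firstly, Theorem 1 bounds the error of the Frazier–Nott approximation, in their weighted metric and in total variation, at the rate
$$\epsilon_n(d):=\big(d^{1+\alpha}/n^{\alpha}\big)^{1/2}.$$
Smooth losses have $\alpha=1$, which gives the known rate $d/\sqrt n$, here without a second derivative of the loss. Losses with kinks have $\alpha=1/2$. Corollary 1 extends the bound to random $\varphi$. If the two data sets are independent, neither the dimension nor the sample size of the first module enters it.

Secondly, Theorem 2 shows that the total variation distance between any log-concave density and any normal density is equivalent, up to universal constants, to the fluctuation of their log ratio under the normal law. For convex losses this characterizes the conditional Bernstein–von Mises property. It also gives the rate $\epsilon_n(d)$ under low-order moment conditions (Theorem 3).

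Finally, Theorem 4 and Corollary 2 give matching lower bounds. These apply to every normal approximation, however its mean and covariance are computed from the data.

Functional inequalities were applied to Laplace approximations by Dehaene (2019), Kasprzak et al. (2025) and Katsevich (2025). We combine them with the change of measure used in PAC-Bayes theory (Alquier, 2021), which avoids taking a supremum of the remainder. Theorem 2 rests on the localization lemma of Lovász and Simonovits (1993).

**Notation.** The Euclidean norm is $\|\cdot\|$, and $\gamma=N\{0,I_d\}$. We identify laws with their densities. We write $\mathrm{TV}(p,q)=\frac12\int|p-q|$, and $\mathrm{KL}$ is the Kullback–Leibler divergence. The symbols $\mathbb P$ and $\mathbb E$ refer to the data, while $E_p$ is integration against $p$. The law $p$ conditioned on a set $B$ is $p_B$. Positive constants $c,C$ may change from line to line. They depend only on the constants in the assumptions, and never on $n$, $d$ or $\varphi$.

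## 2 Motivation and Framework

### 2.1 Two module system

The first module uses data $\boldsymbol z$ to produce a posterior $\pi_{\rm cut}(\varphi|\boldsymbol z)$ on a standard Borel space $\Phi$, which may be infinite-dimensional. The second module uses data $\boldsymbol w=(w_1,\dots,w_n)$, which may overlap with $\boldsymbol z$. It has a parameter $\eta\in\mathbb R^d$, a prior $\pi(\eta|\varphi)$ and a criterion $M_n(\eta|\varphi)=-\sum_i m(w_i,\eta,\varphi)$. The learning rate is absorbed into the loss $m$. The generalized cut posterior is
$$\pi_{\rm cut}(\varphi|\boldsymbol z)\,\pi(\eta|\boldsymbol w,\varphi),\qquad \pi(\eta|\boldsymbol w,\varphi)\propto\pi(\eta|\varphi)\exp\{M_n(\eta|\varphi)\}.$$
We assume throughout that the second factor is proper and that all functions are jointly measurable. The full posterior and the semi-modular posteriors of Carmona and Nicholls (2020) have the same second factor. We therefore allow any data-dependent law $q$ for $\varphi$.

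### 2.2 Local form of the conditional posterior

For each $\varphi$, fix a point $\eta^\star_\varphi$, a positive-definite matrix $J_\varphi$ and a random vector $\Delta_n(\varphi)$ computed from $\boldsymbol w$. In applications these are the risk minimizer, the Hessian of the risk and the total score. Put
$$t=(nJ_\varphi)^{1/2}(\eta-\eta^\star_\varphi),\qquad Z_\varphi=(nJ_\varphi)^{-1/2}\Delta_n(\varphi),\qquad G_\varphi=N\{Z_\varphi,I_d\}.$$
The conditional posterior density of $t$ is
$$\pi_\varphi(t)\propto e^{R_\varphi(t)}G_\varphi(t),\qquad R_\varphi(t):=M_n(\eta|\varphi)+\log\pi(\eta|\varphi)-t^\top Z_\varphi+\tfrac12\|t\|^2 .$$
We study the errors
$$T_k(\varphi):=\int\|t\|^k\,|\pi_\varphi(t)-G_\varphi(t)|\,dt,\qquad k=0,1 .$$
Up to a fixed linear change of coordinates, Theorem 1 of Frazier and Nott (2022) concludes that $T_1(\varphi)=o_p(1)$. When $\varphi\sim q$, substituting $G_\varphi$ for $\pi_\varphi$ changes the joint law of $(\varphi,\eta)$ in total variation by
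$$\mathrm{Err}(q):=\tfrac12\int T_0(\varphi)\,q(d\varphi).$$

## 3 The Behavior of $\pi(\eta|\boldsymbol w,\varphi)$

### 3.1 Maintained Assumptions and Main Results

Fix constants $K\ge1$ and $\alpha\in(0,1]$.

**Assumption 1.** For each $\varphi$ the following hold.

(i) $\log\mathbb E\exp(v^\top Z_\varphi)\le K\|v\|^2$ for $\|v\|\le\sqrt n/K$.

(ii) Almost surely, $R_\varphi$ is Lipschitz on $\{\|t\|\le\sqrt n/K\}$, with an arbitrary random constant. For almost every $t$ in this ball, with $r=\max\{\|t\|,\sqrt d\}$ and $\sigma=(r/\sqrt n)^\alpha$,
$$\log\mathbb E\exp\{v^\top\nabla R_\varphi(t)\}\le K\big(\sigma r\|v\|+\sigma^2\|v\|^2\big)\quad\text{for }\|v\|\le\sqrt n/K .$$

**Remark 1.** Part (ii) takes the place of the uniform quadratic expansion assumed by Frazier and Nott. It is not implied by their assumptions, which are qualitative. It involves one pair $(t,\varphi)$ at a time, and it requires neither independent observations nor a second derivative of the loss.

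For independent data, the conditions can be stated for a single observation. Write $u=t/\sqrt n$, and let $\psi_i(u)$ be the gradient in $u$ of the $i$th loss.

**Assumption 2.** The $w_i$ are i.i.d., and for each $\varphi$ the losses and the log prior are Lipschitz on $\{\|u\|\le1/K\}$. Further, $Z_\varphi=-n^{-1/2}\sum_i\psi_i$, where $\psi_i=\psi(w_i,\varphi)$ has mean zero. With $X_i(u):=\psi_i(u)-\psi_i$, for almost every $u$ in this ball:

(i) $\|\mathbb EX_i(u)-u\|\le K\|u\|^{1+\alpha}$ and $\|\nabla_u\log\pi(\eta|\varphi)\|\le Kd$;

(ii) $\mathbb E\|\psi_i\|^4\le K^2d^2$, and $\mathrm{Var}\{v^\top X_i(u)\}\le K\|u\|^{2\alpha}\|v\|^2$ for all $v$.

**Remark 2.** In this setting,
$$\nabla R_\varphi(t)=t-n^{-1/2}\sum_iX_i(u)+n^{-1/2}\nabla_u\log\pi(\eta|\varphi).\tag{3.1}$$
Suppose that $d\le n$ and that part (ii) is replaced by
$$\mathbb E\big[(v^\top\psi_i)^2e^{|v^\top\psi_i|}\big]\le K\|v\|^2,\qquad \mathbb E\big[\{v^\top X_i(u)\}^2e^{|v^\top X_i(u)|}\big]\le K\|u\|^{2\alpha}\|v\|^2\tag{3.2}$$
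for $\|v\|\le1/K$. Then Assumption 1 holds with constant $2K$. This follows from (3.1), the inequality $\log\mathbb Ee^Y\le\mathbb EY+\frac12\mathbb E[Y^2e^{|Y|}]$, and $d/\sqrt n\le\sigma r$.

The assumptions are local, so they say nothing about distant modes. We record the contribution of such modes by
$$\tau_k(\varphi):=\int_{\|t\|\ge\delta\sqrt n}\|t\|^k\pi_\varphi(t)\,dt .$$

**Theorem 1.** *Under Assumption 1, there are $\delta,c,C>0$, depending only on $(K,\alpha)$, with the following property. For each $\varphi$ and each $s\ge0$ with $D:=d+s\le cn$, with probability at least $1-e^{-s}$,*
$$T_k(\varphi)\le C\,D^{k/2}\epsilon_n(D)+2\tau_k(\varphi),\qquad k=0,1.\tag{3.3}$$
*On the same event, the term $2\tau_k(\varphi)$ can be deleted whenever $\pi_\varphi$ is log-concave.*

The tail term is unavoidable in general, since $T_k\ge\tau_k-\int_{\|t\|\ge\delta\sqrt n}\|t\|^kG_\varphi$. It is exponentially small under the usual identification conditions. Indeed, suppose that on $\{\|t\|\ge\delta\sqrt n\}$ the criterion $M_n$ lies at least $\kappa n$ below its infimum over some set $A$. Then $\tau_k$ is at most $e^{-\kappa n}$ times the prior mean of $\|t\|^k$, divided by the prior mass of $A$. In fixed dimension, Theorem 1 then sharpens $T_1=o_p(1)$ to $T_1=O_p(n^{-\alpha/2})$.

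The exponential probability bound allows $\varphi$ to depend on the data.

**Corollary 1.** *Under Assumption 1, let $\mu$ be a law on $\Phi$ that is fixed or independent of $\boldsymbol w$, and let $s\ge0$. With probability at least $1-e^{-s}$, simultaneously for all laws $q$,*
$$\mathrm{Err}(q)\le C\,\epsilon_n\{d+s+\mathrm{KL}(q\|\mu)\}+\int\tau_0(\varphi)\,q(d\varphi).$$
*Also $\mathbb ET_0(\varphi)\le C\epsilon_n(d)+2\mathbb E\tau_0(\varphi)$ for each $\varphi$. In both bounds, $\tau_0$ may be replaced by zero whenever $\pi_\varphi$ is log-concave.*

If $\boldsymbol z$ and $\boldsymbol w$ are independent, we may take $\mu=q=\pi_{\rm cut}(\cdot|\boldsymbol z)$, and the divergence vanishes. The first posterior need not be normal, or even consistent.

If the modules share data, suppose that the first one also satisfies Assumption 1, with a parameter of dimension $d_\varphi$. By (A.5) below, its posterior restricted to the corresponding ball is, with probability at least $1-e^{-s}$, within divergence $C(d_\varphi+s)$ of a fixed normal law. The error is then $C\epsilon_n(d+d_\varphi+s)$, plus tail terms.

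### 3.2 Convex Losses: A Criterion and a Diagnostic

Let $\pi$ be a density and $G$ a nondegenerate normal density on $\mathbb R^d$. Write $\pi\propto e^RG$, with $R=-\infty$ where $\pi=0$, and define
$$\mathcal D(\pi,G):=\inf_{a\in\mathbb R}E_G\min\{1,|R-a|\}.$$

**Theorem 2.** *We always have $\mathcal D(\pi,G)\le4\,\mathrm{TV}(\pi,G)$. There is a universal constant $C$ such that, if $\pi$ is log-concave, then*
$$\mathrm{TV}(\pi,G)\le C\,\mathcal D(\pi,G).$$
*If in addition $G$ has identity covariance, then $\mathcal D(\pi,G)\le C\,E_G\min\{1,\|\nabla R\|\}$, where $\|\nabla R\|=\infty$ off the support of $\pi$.*

Consider a convex loss and a log-concave prior. By Theorem 2, $\mathrm{Err}(q)\to0$ **if and only if** $\int\mathcal D(\pi_\varphi,G_\varphi)\,q(d\varphi)\to0$, and the two quantities have the same order. This holds for every data set, every $q$ and every sequence of dimensions.

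The theorem also gives a diagnostic for any proposed normal approximation, including one with estimated mean and covariance. For independent draws $t,t'\sim G$, the mean of $\min\{1,|R(t)-R(t')|\}$ lies between $\mathcal D$ and $2\mathcal D$, where the minimum is read as $1$ if either value is infinite. Estimating this mean needs no normalizing constant and no posterior sample.

Dehaene (2019) proposed $\frac12\mathrm{Var}_G(R)$ as a surrogate for the Kullback–Leibler error, with guarantees that depend on bounds for $R$ or for third derivatives. Theorem 2 gives $\mathrm{TV}\le C\{\mathrm{Var}_G(R)\}^{1/2}$ for every positive log-concave density.

The criterion lets us dispense with exponential moments.

**Theorem 3.** *Under Assumption 2, if $\pi_\varphi$ is almost surely log-concave, then $\mathbb ET_0(\varphi)\le C\epsilon_n(d)$. If this holds for all $\varphi$ and $\boldsymbol z$ is independent of $\boldsymbol w$, then $\mathbb E\,\mathrm{Err}\{\pi_{\rm cut}(\cdot|\boldsymbol z)\}\le C\epsilon_n(d)$ for every first module.*

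**Remark 3.** Convexity and exponential moments cannot both be dropped. Fix $n$ and $d\ge3$, and take a flat prior. Let $y\sim\gamma$, and let $x$ be independent and uniform on $\{a\le\|x\|\le2a\}$ with $2a<\delta$. Consider the loss
$$\tfrac12\|y-\eta\|^2-b^{-1/4}(1-\|\eta-x\|/b)_+ .$$
For small $b$, the gradient of the last term vanishes near the origin and has second moment $O(b^{d-5/2})$. Hence Assumption 2 holds with $K=2$ and $\alpha=1$. As $b\to0$, the posterior concentrates on the $n$ balls of radius $b$ around the $x_i$. Thus $T_0\to2$ while $\tau_0\to0$.

### 3.3 Optimality of the Rate

**Theorem 4.** *For each $\alpha\in(0,1]$ there are constants $K,c,C$ such that the following hold.*

*(i) Let $d\le cn$. There is a second module satisfying Assumption 1 with $\mathbb E\tau_0\le Cd/n$, and there is one with a convex loss and flat prior satisfying Assumption 2, such that in each case*
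$$\mathbb E\,\mathrm{TV}(\pi_\varphi,G)\ge c\min\{1,\epsilon_n(d)\}$$
*for every normal law $G$ whose mean and covariance are functions of the data.*

*(ii) Let $1\le s\le cn$. There is a second module with $d=1$ satisfying Assumption 1 such that, with probability at least $e^{-Cs}$, $\pi_\varphi$ is log-concave and $T_0(\varphi)\ge c\min\{1,\epsilon_n(s)\}$.*

Part (i) shows that $d\ll n^{\alpha/(1+\alpha)}$ is the exact range in which either assumption guarantees normality. Part (ii) shows that the dependence on $s$ in Theorem 1 is of the right order.

The divergence term in Corollary 1 is also needed. Index $\lceil e^{Cs}\rceil$ independent copies of the module in (ii) by $\varphi$, and let $\mu$ be uniform. With probability at least $1/2$, the event in (ii) occurs for some copy. The point mass $q$ at that copy has $\mathrm{KL}(q\|\mu)\asymp s$.

## 4 Examples

In both examples the $w_i$ are i.i.d., and a response $y$ and regressor $x\in\mathbb R^d$ are computed from $(w,\varphi)$. This covers imputed covariates and fitted propensity scores. All bounds are uniform in $\varphi$ and $d$. The prior is positive and log-concave, and it satisfies the gradient bound in Assumption 2(i). We write $\tilde x=J_\varphi^{-1/2}x$.

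### 4.1 Quantile regression

Let $m=\rho_\omega(y-x^\top\eta)$, where $\rho_\omega(a)=a(\omega-1\{a<0\})$ and $\omega\in(0,1)$. Suppose that the residual $\zeta=y-x^\top\eta^\star_\varphi$ has a bounded Lipschitz conditional density $f(\cdot|x)$. Suppose also that $\mathbb E(v^\top x)^4\le C\|v\|^4$ and $J_\varphi=\mathbb E\{f(0|x)xx^\top\}\succeq cI_d$. Then
$$\psi=\tilde x(1\{\zeta<0\}-\omega),\qquad X(u)=\tilde x\big(1\{\zeta<\tilde x^\top u\}-1\{\zeta<0\}\big).$$
Conditioning on $x$ gives $\|\mathbb EX(u)-u\|\le C\|u\|^2$ and $\mathbb E\{v^\top X(u)\}^2\le C\|u\|\|v\|^2$. Hence Assumption 2 holds with $\alpha=1/2$. If $x$ is sub-Gaussian, the same calculation gives (3.2).

**Corollary 2.** *In this model, $\mathbb E\,\mathrm{TV}(\pi_\varphi,G_\varphi)\le C(d^3/n)^{1/4}$. If $x\sim\gamma$ is independent of $\zeta$ and $d\le cn$, then every data-dependent normal law $G$ satisfies*
$$\mathbb E\,\mathrm{TV}(\pi_\varphi,G)\ge c\min\{1,(d^3/n)^{1/4}\}.$$

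With this design and $d\le cn$, the posterior is therefore asymptotically normal exactly when $d^3/n\to0$. Even in fixed dimension the best rate is $n^{-1/4}$, so the $n^{-1/2}$ rate for smooth modules does not extend to the check loss.

### 4.2 Losses with a Lipschitz score

Let $m=\rho(y,x^\top\eta)$, and let $\rho'$ denote the derivative in the second argument. Suppose that $\rho'$ is bounded and Lipschitz in that argument, and that $a\mapsto\mathbb E\{\rho'(y,a)|x\}$ has a uniformly Lipschitz derivative. Let $x$ be sub-Gaussian and $J_\varphi\succeq cI_d$. Then
$$|v^\top X(u)|\le C|v^\top\tilde x|\,|u^\top\tilde x|,\qquad\|\mathbb EX(u)-u\|\le C\|u\|^2 .$$
Remark 2 applies with $\alpha=1$, and the rate is $d/\sqrt n$. This covers logistic regression, and Huber's loss when the conditional density of $y$ is bounded. It also covers Tukey's non-convex loss, for which the tail term remains.

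## 5 Discussion

The accuracy of the conditional normal approximation is governed by the dimension of the second module and the mean-square regularity of its score. For convex losses, the error can be estimated up to a universal factor from normal draws alone.

Some questions remain open. We have not optimized the constants, and the one in Theorem 2 is too large to give a useful numerical certificate. We do not identify the limiting error at the critical dimension, or show that it tends to one beyond it. Discontinuous losses are outside the scope of our upper bounds.

## Appendix A: Proofs of Main Results

We drop $\varphi$ from the notation when it is fixed, and we use the following known results.

**(F1)** *Change of measure.* For laws $p$ and $\mu$, $E_pf\le\mathrm{KL}(p\|\mu)+\log E_\mu e^f$.

**(F2)** *Gaussian comparison.* Let $\mu$ have density $e^{-\|t\|^2/2}$ times a log-concave function. Then $E_\mu|f-E_\mu f|\le CE_\mu\|\nabla f\|$ for Lipschitz $f$, with $C$ universal. In one dimension, the density $g$ and survival function $S$ of $\mu$ satisfy $g\ge\mathcal I(S)$, where $\mathcal I(p)$ is the standard normal density at its $p$th quantile. Both statements follow from the Gaussian case (Pisier, 1986), because $\mu$ is a 1-Lipschitz image of $\gamma$ (Caffarelli, 2000).

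**(F3)** *Borell (1974).* If $\mu$ is log-concave, $A$ is symmetric and convex, and $\mu(A)=\theta>1/2$, then $\mu\{(\lambda A)^c\}\le\theta\{(1-\theta)/\theta\}^{(\lambda+1)/2}$ for $\lambda\ge1$.

**(F4)** *Lovász and Simonovits (1993).* Let $f_1,f_2$ be lower semicontinuous and integrable on $\mathbb R^d$, with positive integrals. Then there are $a,b\in\mathbb R^d$ and an affine $\ell:[0,1]\to[0,\infty)$ such that $\int_0^1\ell(x)^{d-1}f_j\{(1-x)a+xb\}\,dx>0$ for $j=1,2$.

We also use the elementary bounds
$$\min\{1,|\log f|\}\le2|f-1|,\qquad \mathrm{TV}(p,\mu)\le E_\mu|f-1|\ \text{ if }p\propto f\mu .\tag{A.1}$$
For $G=N\{Z,I_d\}$ and any density $p$,
$$\mathrm{KL}(p\|\gamma)+E_p\|t\|^2\le C\{\mathrm{KL}(p\|G)+d+\|Z\|^2\}.\tag{A.2}$$
This follows from (F1) with $f=\|t-Z\|^2/4$, together with $\log(G/\gamma)\le\|t\|^2/2$.

### Proof of Theorem 1

The constants $\delta\le1/K$ and $c\le\delta^2$ are chosen below. Put
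$$B=\{\|t\|<\delta\sqrt n\},\qquad r(t)=\max\{\|t\|,\sqrt D\},\qquad\sigma(t)=\{r(t)/\sqrt n\}^\alpha .$$
On $B$ we have $\sigma\le\delta^\alpha$ and $r/\sigma\le\sqrt n$. Define
$$Y_0(t)=\frac{|R(t)-R(0)|}{2K\sigma(t)},\qquad Y_1(t)=\frac{r(t)\|\nabla R(t)\|}{2K\sigma(t)} .$$

**Step 1: an event on which all averages are controlled.** The unit sphere has a $1/2$-net with at most $5^d\le e^{2d}$ points. Hence, for any random vector $Y$,
$$\mathbb Ee^{a\|Y\|/2}\le e^{2d}\sup_{\|v\|=a}\mathbb Ee^{v^\top Y}.\tag{A.3}$$
Let $t\in B$ and $a=r(t)/\{K\sigma(t)\}$. By Assumption 1(ii) and (A.3), $\mathbb Ee^{a\|\nabla R(t')\|/2}\le e^{4r(t)^2}$ for almost every $t'$ with $\|t'\|\le\|t\|$. For almost every $t$, we have $|R(t)-R(0)|\le r(t)\int_0^1\|\nabla R(bt)\|\,db$. Jensen's inequality therefore gives
$$\mathbb Ee^{Y_j(t)}\le e^{4r(t)^2}\le e^{4D+4\|t\|^2},\qquad j=0,1,$$
for almost every $t\in B$. Similarly, $\mathbb E\exp\{\sqrt D\|Z\|/(2K)\}\le e^{3D}$. By Fubini's theorem and Markov's inequality, with probability at least $1-e^{-s}$,
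$$e^{\sqrt D\|Z\|/(2K)}+\sum_{j=0}^1\int_Be^{Y_j(t)-4\|t\|^2}\gamma(t)\,dt\le3e^{4D+s}\le e^{7D}.$$
We work on this event. There $\|Z\|\le14K\sqrt D$. By (F1) and (A.2), every density $p$ on $B$ satisfies
$$\mathrm{KL}(p\|\gamma)+E_p\big(Y_0+Y_1+\|t\|^2\big)\le C_1\{\mathrm{KL}(p\|G)+D\},\tag{A.4}$$
where $C_1$ depends only on $K$. Choose $\delta$ so that $2K\delta^\alpha C_1\le1/2$. Since $E_G\|t\|^2\le CD$, we can then choose $c$ so that $G(B)\ge1/2$.

**Step 2: the entropy of the posterior.** Let $p=\pi_B$ and $H=\mathrm{KL}(p\|G_B)$. This is finite because $R$ is bounded on $B$. Applying (A.4) to $p$ and to $G_B$,
$$H\le H+\mathrm{KL}(G_B\|p)=E_pR-E_{G_B}R\le2K\delta^\alpha(E_pY_0+E_{G_B}Y_0)\le\tfrac12(H+4D).$$
Thus $H\le4D$, and (A.4) yields
$$\mathrm{KL}(p\|\gamma)+E_p(Y_1+\|t\|^2)\le CD.\tag{A.5}$$

**Step 3: the error inside $B$.** Write $\epsilon=\epsilon_n(D)$. Since $\alpha\le1$, we have $\sigma/r\le\epsilon/D$, so (A.5) gives $E_p\|\nabla R\|\le C\epsilon$. Let $f=p/G_B$ and $g=|f-1|$. Then $E_{G_B}\|\nabla f\|=E_p\|\nabla R\|$, and (F2) gives $E_{G_B}g\le C\epsilon$.

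For the weighted error, let $F(t)=t/(d+\|t\|^2)^{1/2}$. This field satisfies $\|F\|\le1$, $\operatorname{div}F\le\sqrt d$ and $t^\top F\ge\|t\|-\sqrt d$. It points outward on $\partial B$, so $\int_B\operatorname{div}(gGF)\ge0$. Expanding the divergence gives
$$E_{G_B}(\|t\|g)\le(2\sqrt d+\|Z\|)E_{G_B}g+E_{G_B}\|\nabla g\|\le C\sqrt D\,\epsilon .$$

**Step 4: the error outside $B$.** For any density $\mu$ with $\mu(B)>0$ and for $k=0,1$,
$$\int\|t\|^k|\mu-\mu_B|\le2\int_{B^c}\|t\|^k\mu\le\frac{2E_\mu\|t\|^{k+1}}{\delta\sqrt n}.\tag{A.6}$$
Apply the first inequality to $\pi$ and both inequalities to $G$. Since $\sqrt{D/n}\le\epsilon$, this proves (3.3).

Now suppose that $\pi$ is log-concave. Let $A$ be the centred ball of radius $2(E_p\|t\|^2)^{1/2}\le C\sqrt D$, so that $p(A)\ge3/4$. Decrease $c$ so that $5A\subset B$.

If $\pi(A)<2/3$, there is a centred ball $B'\supset B$ with $\pi_{B'}(A)=2/3$. By (F3), $\pi_{B'}(B)\ge11/12$. Then $p(A)\le8/11<3/4$, which is a contradiction. Hence $\pi(A)\ge2/3$, and (F3) gives $E_\pi\|t\|^2\le CD$. By (A.6),
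$$\tau_k\le CD^{k/2}\sqrt{D/n}\le CD^{k/2}\epsilon .\qquad\square\tag{A.7}$$

### Proof of Corollary 1

Set $\tau_0=0$ whenever $\pi_\varphi$ is log-concave. For $D>cn$ we have $\epsilon_n(D)\ge c^{\alpha/2}$, while $T_0\le2$. After enlarging $C$, the case $k=0$ of (3.3) therefore holds for all $s\ge0$.

Let $W_\varphi$ be the least $s'\ge0$ with $T_0(\varphi)\le C\epsilon_n(d+s')+2\tau_0(\varphi)$. Then $\mathbb P(W_\varphi>s')\le e^{-s'}$, so $\mathbb Ee^{W_\varphi/2}\le2$. With probability at least $1-e^{-s}$, we have $\int e^{W_\varphi/2}d\mu\le2e^s$. On this event, (F1) gives
$$\int W_\varphi\,dq\le2\{\mathrm{KL}(q\|\mu)+s+\log2\}$$
for every $q$. The function $\epsilon_n$ is concave and increasing, so Jensen's inequality proves the first claim. The second follows in the same way from $\mathbb EW_\varphi\le1$. $\square$

### Proof of Theorem 2

The first claim follows from (A.1) with $f=\pi/G$.

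**The bound $\mathrm{TV}\le C\mathcal D$.** An affine change of variables reduces us to $G=\gamma$. Then $R=\|t\|^2/2-V$ with $V$ convex and, after modification on a null set, lower semicontinuous. Let $p_0$ be the constant of Lemma 1 below. We claim that, for $p\le p_0$,
$$E_\gamma\min\{1,|R|\}<p\quad\Longrightarrow\quad E_\gamma(e^R-e)_+\le9e^4p .\tag{A.8}$$

First let $V$ be finite, and hence continuous. If (A.8) fails, apply (F4) to
$$f_1=(p-\min\{1,|R|\})\gamma,\qquad f_2=\{(e^R-e)_+-9e^4p\}\gamma .$$
The resulting segment is not a point, since $f_1$ and $f_2$ are never both positive. Parametrize it by arc length, and give it the probability density proportional to $\ell^{d-1}\gamma$. The hypotheses of Lemma 1 then hold and its conclusion fails, which is a contradiction.

For general $V$, use the finite convex functions $V_j(t)=\inf_{t'}\{V(t')+j\|t-t'\|\}$, which increase to $V$. Integrability of $e^{-V}$ gives $V\ge a\|t\|-b$ for some $a>0$, so $e^{-V_j}$ is integrable for large $j$. By dominated convergence, $R_j=\|t\|^2/2-V_j$ satisfies the hypothesis of (A.8) for large $j$. Since $R\le R_j$, the claim follows.

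We may assume $\mathcal D<p_0$. Take $p\in(\mathcal D,p_0)$, and shift $R$ so that the hypothesis of (A.8) holds. Since
$$|e^R-1|\le(e-1)\min\{1,|R|\}+(e^R-e)_+,$$
(A.1) gives $\mathrm{TV}\le Cp$. Now let $p\downarrow\mathcal D$.

**The gradient bound.** Let $p=E_G\min\{1,\|\nabla R\|\}$, and assume $p\le1/2$. Let $A$ be the set of interior points of the support at which $R$ is differentiable and $\|\nabla R\|\le1$. Then $G(A^c)\le p$. Shift $R$ so that $0$ is a median of $R$ under $G_A$.

Since $R-\|t\|^2/2$ is concave,
$$|R(t)-R(t')|\le\|t-t'\|+\tfrac12\|t-t'\|^2\qquad(t,t'\in A).$$
Hence $\max\{-1,\min(1,R)\}$ is 2-Lipschitz on $A$. Extend it from $A$ to a 2-Lipschitz function $\chi$ on $\mathbb R^d$. Almost everywhere on $A$ we have $\|\nabla\chi\|\le\|\nabla R\|$, so $E_G\|\nabla\chi\|\le3p$.

By (F2), $E_G|\chi-E_G\chi|\le Cp$. The sets $\{\chi\ge0\}$ and $\{\chi\le0\}$ each have $G$-measure at least $1/4$, so $|E_G\chi|\le Cp$ as well. Therefore $\mathcal D\le E_G|\chi|+G(A^c)\le Cp$. $\square$

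### Proof of Theorem 3

We may assume that $\epsilon:=\epsilon_n(d)\le1$. Then $d\le n$ and $d^2/n\le d/\sqrt n\le\epsilon$. Let $U=Z+\xi$, with $\xi\sim\gamma$ independent of the data, so that $\mathbb E\|U\|^2\le Cd$. By Theorem 2, it suffices to show that $\mathbb E\min\{1,\|\nabla R(U)\|\}\le C\epsilon$.

Let $B=\{\|t\|<\sqrt n/K\}$ and $\sigma(t)=\|t/\sqrt n\|^\alpha$. Then $\mathbb P(U\notin B)\le Cd/n$. By (3.1), on $B$,
$$\nabla R(t)=b(t)-\frac{\sigma(t)}{\sqrt n}\sum_iY(w_i,t),\qquad\|b(t)\|\le K\sigma(t)\|t\|+\frac{Kd}{\sqrt n}.$$
Here, for almost every fixed $t$, the vector $Y(w_i,t)$ has mean zero and covariance at most $KI_d$. Set $b=Y=0$ off $B$. Jensen's inequality gives $\mathbb E\|b(U)\|\le C\epsilon$. It remains to deal with the dependence between $U$ and the $w_i$.

Let $P$ be the law of $w_i$, and let $\mathcal G_i$ be generated by $U,w_1,\dots,w_i$. Given $\mathcal G_{i-1}$, the variable $w_i$ has a density $L_i(\cdot)$ with respect to $P$. Let $U'$ be obtained from $U$ by replacing $w_i$ with an independent copy. For convex $F$, the quantity $\mathbb E\int F(L_i)\,dP$ is the $F$-divergence between the laws of $(w_1,\dots,w_i,U)$ and $(w_1,\dots,w_i,U')$.

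Given all the observations and the copy, $U$ and $U'$ are normal with identity covariance. Their means are at distance $\lambda=\|\psi_i-\psi_i'\|/\sqrt n$. The data processing inequality therefore gives
$$\mathbb E\int F(L_i)\,dP\le\mathbb EF\big(e^{\lambda N-\lambda^2/2}\big),$$
where $N$ is an independent standard normal variable. For $F(l)=(\sqrt l-1)^2$, the expectation over $N$ is at most $\lambda^2/4$. For $F(l)=(l-2)_+$, it is at most $\mathbb P(\lambda N+\lambda^2/2>\log2\mid\lambda)\le C\lambda^4$. Since $l\le2(l-2)$ for $l>4$, we obtain
$$\mathbb E\int(\sqrt{L_i}-1)^2dP\le\frac{Cd}{n},\qquad\mathbb P\{L_i(w_i)>4\}\le\frac{Cd^2}{n^2}.$$

Put $Y_i=Y(w_i,U)1\{L_i(w_i)\le4\}$, which is $\mathcal G_i$-measurable. Except on an event of probability $Cd^2/n$, we have $Y_i=Y(w_i,U)$ for all $i$. Moreover, $\mathbb E(\|Y_i\|^2|\mathcal G_{i-1})\le4Kd$. Because $\int Y(w,U)P(dw)=0$, the Cauchy–Schwarz inequality in each direction gives
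$$\|\mathbb E(Y_i|\mathcal G_{i-1})\|^2\le K\int\big(L_i1\{L_i\le4\}-1\big)^2dP\le9K\int(\sqrt{L_i}-1)^2dP .$$
Splitting $\sum_iY_i$ into a martingale and its compensator now gives $\mathbb E\|\sum_iY_i\|^2\le Cnd$. Hence
$$\mathbb E\Big\{\sigma(U)n^{-1/2}\Big\|\sum_iY_i\Big\|\Big\}\le C(d/n)^{\alpha/2}\sqrt d=C\epsilon .$$
This proves the first claim, and the second follows by Fubini's theorem. $\square$

### A.1 Lemmas

**Lemma 1.** *There is a universal $p_0>0$ with the following property. Let $\mu$ be a law on a compact interval with density $g$, where $g(x)e^{x^2/2}$ is log-concave and positive in the interior. Let $R$ be continuous, with $R(x)-x^2/2$ concave. If $E_\mu\min\{1,|R|\}<p\le p_0$, then $E_\mu(e^R-e)_+\le9e^4p$.*

*Proof.* Let $A=\{|R|\le1\}$. Since $\mu(A^c)<p$, every interval of mass $p$ meets $A$. The survival function $S$ of $\mu$ and the function $f=e^Rg$ are log-concave.

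Because $\mathcal I(p)/p\to\infty$ as $p\to0$, we can choose $p_0\le10^{-4}$ so that $\mathcal I(p)\ge600p$ for $p\le p_0$. By (F2), any interval of mass at most $600p$ inside $\{p\le S\le1-p\}$ then has length at most $1$.

Suppose that $x_0,x_1\in A$ and $0\le x-x_1\le x_1-x_0\le1$. Concavity of $R-x^2/2$ gives
$$R(x)\le R(x_1)+\frac{x-x_1}{x_1-x_0}\{R(x_1)-R(x_0)\}+\tfrac12(x-x_0)(x-x_1)\le4 .\tag{A.9}$$

*The central region.* Let $q=S(x)\in[p,1/2]$. Choose $x_1,x_0\in A$ with $S(x_1)\in[q,q+p]$ and $S(x_0)\in[q+3p,q+4p]$. Then
$$S(x_1)^2\le(q+p)^2\le q(q+3p)\le S(x)S(x_0)\le S\{(x+x_0)/2\}^2 .$$
Thus $x-x_1\le x_1-x_0\le1$, and (A.9) applies. By reflection, $R\le4$ throughout $\{p\le S\le1-p\}$. This region contributes at most $e^4\mu(A^c)\le e^4p$.

*The tails.* Choose $x_1,x_0\in A$ with $S(x_1)\in[p,2p]$ and $S(x_0)\in[600p,601p]$. Then $l=x_1-x_0\le1$. Let $m_j$ be the integral of $f$ over $[x_0+jl,x_0+(j+1)l]$. Convolution preserves log-concavity, so $(m_j)$ is a log-concave sequence.

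We have $m_0\ge597p/e$, and (A.9) gives $m_1\le2e^4p\le m_0/2$. Hence $m_j\le2^{1-j}m_1$ for $j\ge1$, and $\int_{x_1}^\infty f\le4e^4p$. The left tail is treated in the same way. Adding the three contributions completes the proof. $\square$

## Appendix B: Proofs of the Lower Bounds

Both lower bounds in growing dimension use Lemma 2, which is stated and proved at the end of this appendix.

### Proof of Theorem 4

*Part (i).* Let $h=\sqrt{d/n}$. Let $w=(y,x,e,S)$ have independent components, with $y,x\sim\gamma$ and $e$ uniform on $[1,2]$. Take a flat prior and the loss
$$m(w,\eta)=\tfrac12\|y-\eta\|^2+S(x^\top\eta-he)_+-\mathbb E\{S(x^\top\eta-he)_+\}.$$
We consider two laws for $S$, both with $\mathbb ES^2=h^{2\alpha}$:

- (a) $S=\pm h^\alpha$ with equal probabilities.
- (b) $S=h^{2\alpha-1}$ with probability $h^{2-2\alpha}$, and $S=0$ otherwise.

Here $\eta^\star=0$, $J=I_d$ and $\psi=-y$. The vector $X(u)-u$ is the centred version of $Sx1\{x^\top u>he\}$, and
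$$h^\alpha1\{x^\top u>he\}\le\min\{1,|x^\top u|^\alpha\}.$$
So Assumption 2 holds in both cases with a universal $K$. In case (a), condition (3.2) also holds, and hence so does Assumption 1. In case (b), $\mathbb ES=h$ and the Hessian of $\mathbb E(x^\top\eta-he)_+$ is at most $I_d/h$, so the loss is convex.

We next verify the entropy condition of Lemma 2. Up to a constant, $R(t)=-\sum_i(W_i-\mathbb EW_i)$, where $W_i=S_i(x_i^\top t/\sqrt n-he_i)_+$. In case (a),
$$\mathbb Ee^{-2W_i}\le\mathbb E\cosh(2h^\alpha x_i^\top t/\sqrt n)=e^{2h^{2\alpha}\|t\|^2/n}.$$
In case (b), $W_i\ge0$ gives $\log\mathbb Ee^{-2(W_i-\mathbb EW_i)}\le2\mathbb EW_i^2\le2h^{2\alpha}\|t\|^2/n$. So in both cases $\mathbb ER(t)=0$ and $\mathbb Ee^{2R(t)}\le e^{2h^{2\alpha}\|t\|^2}$.

By Jensen's inequality, $\mathrm{KL}(\pi\|G_\varphi)\le\log E_{G_\varphi}e^{2R}-2E_{G_\varphi}R$. Since $Z\sim\gamma$ is independent of $R$, for small $h$ we get
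$$\mathbb E\,\mathrm{KL}(\pi\|G_\varphi)\le-\tfrac d2\log(1-8h^{2\alpha})\le d .$$
By (A.2), $\mathbb E\{\mathrm{KL}(\pi\|\gamma)+E_\pi\|t\|^2\}\le Cd$. Markov's inequality now gives $\mathbb E\tau_0\le Cd/n$. It also gives the entropy condition with $p=\pi$ and failure probability at most $\beta/2$.

Finally, $S_i(x_i^\top\eta-he_i)_+$ equals $\frac12S_ih\,|e_i-x_i^\top t/\sqrt d|$, plus a linear function of $t$ not involving $e_i$, plus a constant. In case (a), apply Lemma 2 with $k=n$ and $\lambda=h^{1+\alpha}/2$.

In case (b), let $k=\lceil nh^{2-2\alpha}/2\rceil\ge dh^{-2\alpha}/2$. For small $h$, Chebyshev's inequality shows that at least $k$ of the $S_i$ are nonzero with probability at least $1/2$. Condition on this event, which at most doubles the failure probability above. Apply Lemma 2 to the first $k$ such indices with $\lambda=h^{2\alpha}/2$, placing all variables other than their $e_i$ in $\mathcal F$. In both cases $\lambda\sqrt k\ge c\,\epsilon_n(d)$.

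*Part (ii).* Let $h=\sqrt{s/n}$, and let $y$ and $S$ be independent standard normal variables. Take a flat prior and
$$m=\tfrac12(y-\eta)^2-Sh^\alpha(\eta-h)_+ .$$
Up to a constant, $R(t)=\bar Sh^\alpha(t-\sqrt s)_+$, where $\bar S$ and $Z$ are independent standard normal variables. Assumption 1 holds with $K=1$.

With probability at least $e^{-Cs}$, we have $Z\ge\sqrt s$ and $\bar S\le-\sqrt s$. Then $\pi$ is log-concave, and $R$ has slope at most $-\epsilon_n(s)$ on $[Z,\infty)$. Any constant is therefore at distance at least $\epsilon_n(s)/2$ from $R$ throughout one of the intervals $[Z,Z+1]$ and $[Z+2,Z+3]$. Hence $\mathcal D\ge c\min\{1,\epsilon_n(s)\}$, and Theorem 2 completes the proof. $\square$

### Proof of Corollary 2

The upper bound is Theorem 3. For the lower bound, $J=f(0)I_d$ and Assumption 1 holds. Apply (A.5) and (A.7) with $s=8$. When $d/n$ is small, they give the entropy condition of Lemma 2 with $p=\pi_B$ and failure probability $e^{-8}\le\beta/2$.

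Put $h=\{d/(nf(0))\}^{1/2}$ and $k=\lceil nhf(0)/4\rceil$. With probability at least $1/2$, at least $k$ residuals lie in $[h,2h]$. Condition on this event and take the first $k$ of them. Let $\mathcal F$ contain the index set, all regressors and all other residuals.

For small $h$, the variables $e_i=\zeta_i/h$ are conditionally independent, with densities at least $1/2$ on $[1,2]$. Since $\rho_\omega(a)=|a|/2+(\omega-\frac12)a$, the posterior has the form in Lemma 2 with $\lambda=h/2$. Finally, $d/k\le C\sqrt{d/n}$ and $\lambda\sqrt k\ge c(d^3/n)^{1/4}$. $\square$

### B.1 Lemmas

Let $Q(X;l)=\sup_a\mathbb P(a\le X\le a+l)$. The Kolmogorov–Rogozin inequality (Rogozin, 1961) states that, for independent $X_i$ and $0<l\le L$,
$$Q\Big(\sum_iX_i;L\Big)\le\frac{CL}{l\,[\sum_i\{1-Q(X_i;l)\}]^{1/2}}.\tag{B.1}$$

**Lemma 2.** *Let $\beta=10^{-3}$ and $K\ge1$. Let a function $V_0:\mathbb R^d\to\mathbb R$, signs $\varsigma_i$, and i.i.d. vectors $x_1,\dots,x_k\sim\gamma$ be measurable with respect to a $\sigma$-field $\mathcal F$. Given $\mathcal F$, let $e_1,\dots,e_k\in[1,2]$ be independent, with densities at least $1/K$ on $[1,2]$. Let*
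$$\pi(t)\propto\exp\Big\{-V_0(t)-\lambda\sum_{i=1}^k\varsigma_i\big|e_i-x_i^\top t/\sqrt d\big|\Big\}.$$
*Assume the following entropy condition: with probability at least $1-\beta$, there is a density $p$ with $\mathrm{TV}(\pi,p)\le\beta$ and $\mathrm{KL}(p\|\gamma)\le Kd$. Then there is $c=c(K)>0$ such that, if $d\le ck$ and $0<\lambda\le c$, every normal law $G$ determined by $\mathcal F$ and $e$ satisfies*
$$\theta:=\mathbb E\,\mathrm{TV}(\pi,G)\ge c\min\{1,\lambda\sqrt k\}.$$

*Proof.* We resample a few of the $e_i$. This changes $\pi$ very little, but it adds a non-quadratic term that $G$ cannot anticipate. We may assume that $G=N\{b,\Sigma\}$ is nondegenerate.

**Step 1: resampling.** Let $m=\lfloor\beta^2\min\{k,\lambda^{-2}\}\rfloor$, which is as large as we wish when $c$ is small. Choose a uniformly random set $\mathcal S$ of $m$ indices. For $i\in\mathcal S$, replace $e_i$ by a conditionally independent copy $e_i'$. This gives a pair $(\pi',G')$ with the same law as $(\pi,G)$.

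Condition on $\mathcal F$, $\mathcal S$ and $(e_i)_{i\notin\mathcal S}$. Write $\pi\propto\pi_0e^W$, where $\pi_0$ is obtained by replacing the terms with $i\in\mathcal S$ by their conditional means. For each $t$, $W(t)$ is a sum of $m$ independent centred terms, each with range at most $\lambda$. Hoeffding's lemma gives
$$\mathbb E(e^{W(t)}-1)^2\le e^{m\lambda^2/2}-1\le\beta^2 .$$
By (A.1), $\mathbb E\,\mathrm{TV}(\pi,\pi_0)\le\beta$, and the same holds for $\pi'$. Hence $\mathbb E\,\mathrm{TV}(G,G')\le2\beta+2\theta$.

**Step 2: a test that vanishes on quadratics.** Given $G$, draw $\xi,\xi'\sim N\{0,\Sigma\}$ independently of each other and of everything else. Put
$$t_j=b+\xi\cos(j\pi/3)+\xi'\sin(j\pi/3),\qquad\Lambda f=\sum_{j=0}^5(-1)^jf(t_j).$$
Each $t_j$ has law $G$. If $f$ is a quadratic, then $f(t_j)$ is a trigonometric polynomial of degree at most two in $j\pi/3$, so $\Lambda f=0$. Thus $\Lambda\log\pi'=\Lambda\log(\pi'/G')$.

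For $0<L\le1$, (A.1) gives $G'\{|\log(\pi'/G')|>L\}\le4\,\mathrm{TV}(\pi',G')/L$. Combining this with Step 1,
$$\mathbb P(|\Lambda\log\pi'|>6L)\le6(2\beta+2\theta+4\theta/L)\le12\beta+36\theta/L.\tag{B.2}$$

**Step 3: the six points are well spread.** Choose $\kappa=\kappa(K)\in(0,1)$ so that every ball of radius $\kappa\sqrt d$, and the set $\{\|t\|>\sqrt d/\kappa\}$, has $\gamma$-measure at most $e^{-(K+1)d/\beta}$. For any such set $A$, (F1) gives
$$p(A)\le\frac{\mathrm{KL}(p\|\gamma)+\log2}{\log\{1/\gamma(A)\}}\le\beta .$$
Hence $\mathbb EG(A)\le3\beta+\theta$, even when $A$ is random.

For $j\ge1$, the vector $t_0-t_j$ is centred normal with covariance $c_j\Sigma$, where $c_j\ge1$. So the conditional probability that its norm is below $\kappa\sqrt d$ is at most $G\{\|t-b\|<\kappa\sqrt d\}$. Except with probability $21\beta+7\theta$, therefore,
$$\kappa\sqrt d\le\|t_0\|\le\sqrt d/\kappa,\qquad\|t_0-t_j\|\ge\kappa\sqrt d\quad(1\le j\le5).\tag{B.3}$$

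**Step 4: many kinks are isolated.** Put $a_{ij}=x_i^\top t_j/\sqrt d$. For fixed points satisfying (B.3), we have $\mathbb P(a_{i0}\in[5/4,7/4])\ge3\rho$ for some $\rho=\rho(K)>0$. Let $\kappa'=\rho\kappa/5$. Call $i$ *good* if $a_{i0}\in[5/4,7/4]$ and $|a_{i0}-a_{ij}|\ge\kappa'$ for $1\le j\le5$. For fixed points, each separation fails with probability at most $\kappa'/\kappa$. So $i$ is good with probability at least $2\rho$.

The set of good values of $x_i$ is a fixed Boolean combination of twelve half-spaces. Such sets form a class of VC dimension at most $Cd$. The expected uniform deviation of their empirical frequencies is therefore at most $C\sqrt{d/k}$ (Vershynin, 2018, Theorem 8.3.23). For small $c$, with probability at least $1-\beta$, every configuration satisfying (B.3) has at least $\rho k$ good indices.

The set $\mathcal S$ is independent of the $x_i$ and the $t_j$. By Chebyshev's inequality, it then contains at least $\rho m/2$ good indices, except with probability $4/(\rho m)\le\beta$.

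**Step 5: anti-concentration.** Condition on everything except the $e_i'$. Up to a constant,
$$\Lambda\log\pi'=-\lambda\sum_{i\in\mathcal S}\varsigma_iF_i(e_i'),\qquad F_i(e)=\sum_{j=0}^5(-1)^j|e-a_{ij}| .$$
For a good index $i$, the function $F_i$ is affine on each of $[a_{i0}-\kappa',a_{i0}]$ and $[a_{i0},a_{i0}+\kappa']$, and both intervals lie in $[1,2]$. The two slopes differ by $2$, so one of them has absolute value at least $1$. Consequently,
$$Q\{\lambda F_i(e_i');\lambda\kappa'/2\}\le1-\kappa'/(2K).$$
When $\mathcal S$ contains $\rho m/2$ good indices and $L\ge\lambda$, (B.1) bounds the conditional probability of $|\Lambda\log\pi'|\le6L$ by $C_2L/(\lambda\sqrt m)$. Here $C_2\ge1$ depends only on $K$.

Take $L=\lambda\sqrt m/(2C_2)$, which lies in $[\lambda,1]$ when $c$ is small. Adding this probability, the bound (B.2) and the exceptional probabilities of Steps 3 and 4 gives
$$1\le\tfrac12+35\beta+43\,\theta/L .$$
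Hence $\theta\ge L/100$. Since $\lambda\sqrt m\ge\frac\beta2\min\{1,\lambda\sqrt k\}$, the lemma follows. $\square$
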